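\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title{A short proof of the radical bound for Zaremba's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zaremba's conjecture asks, for every $q\geq2$, for a reduced fraction $a/q$ whose partial quotients are at most $5$. Shulga proved that the bound $\rad(q)-1$ can be achieved whenever $q$ is neither a power of $2$ nor a power of $3$. We give a short self-contained proof of his theorem, working with words in two matrices in place of continued fractions. In these terms folding is the identity $bx^2+2bxy+by^2=b(x+y)^2$, which has no degenerate cases, and the theorem follows from one induction.
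\end{abstract}

\maketitle

\section{Introduction and main result}

Every reduced fraction $a/q\in(0,1)$ has a unique expansion
$$
\frac aq=\frac{1}{a_1+\frac{1}{a_2+\frac{1}{\ddots\,+\frac1{a_k}}}}=[a_1,\ldots,a_k]
$$
in positive integers with $a_k\geq2$. Put
$$
K\left(\frac aq\right)=\max(a_1,\ldots,a_k).
$$
An upper bound for $K(a/q)$ also holds for the other expansion, $[a_1,\ldots,a_k-1,1]$. Zaremba \cite{Zar} conjectured that for every $q\geq 2$ the numerator can be chosen so that $K(a/q)$ is bounded by an absolute constant, and he proposed the value $5$.

Niederreiter \cite{Nie} obtained the bound $3$ for powers of $2$ and $3$, and the bound $4$ for powers of $5$. His method, folding, passes from a denominator $m$ to the denominator $bm^2$. It gives the bound $5$ for powers of $6$ (Yodphotong and Laohakosol \cite{YL}) and for powers of $12$ and $18$ (Dubno \cite{Dub}).

By much deeper methods, Bourgain and Kontorovich \cite{BK} obtained the bound $50$ for a set of denominators of density one, and Huang \cite{Hua} lowered it to $5$. Recent preprints give an absolute bound for all prime $q$ (Shkredov \cite{Shk}) and for all $q$ (Zhang \cite{Zha}). Their constants are large, so for small radicals they do not imply the following theorem of Shulga \cite[Theorem 1.2]{Shu}. Here $\rad(q)$ is the product of the distinct primes dividing $q$.

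\begin{theorem}[Shulga]\label{main}
Suppose that the integer $q\geq2$ is neither a power of $2$ nor a power of $3$. Then
$$
K(a/q)\leq\rad(q)-1
$$
for some integer $a$ coprime to $q$ with $1\leq a<q$.
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem \ref{main}. The only earlier proof we know is the one in \cite{Shu}, and we keep its descent from $bm^2$ to $m$ with $b$ square-free. The difference is that we fold words in two letters and not lists of partial quotients.

\begin{remark}
The change has the following effects.
\begin{enumerate}
\item One folding formula applies to every word and every $b\geq1$. There is no parity to choose, no zero partial quotient to remove, and no numerator to check for coprimality.
\item The continuant estimate that supplies the starting fractions \cite[Proposition 2.4]{Shu} is replaced by counting letters.
\item The denominators $2^i3^j$, which in \cite{Shu} need a separate argument with two tables of sixteen fractions in all, go through the same induction as the others. Three numerical checks remain; see Remark \ref{three}.
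\end{enumerate}
\end{remark}

\begin{remark}
The ingredients are not new. The coding of fractions by words is the classical one behind the Stern--Brocot and Calkin--Wilf trees; see \cite{Ran,CW}. Lemma \ref{fold} is a form of the Folding Lemma \cite{MF,PS}, whose usual proof also transposes a product of matrices. The fact behind it, that a folded matrix has symmetric part of rank one, was used by Mercat \cite{Mer} for periodic continued fractions. A related reformulation of folding, through Minkowski's question mark function, is pointed out in \cite[Remark 2.2]{Shu}. Finally, our condition on the ends of a word corresponds to the usual condition on $a_1$ and $a_k$ in folding arguments, as in \cite{Dub,Shu}.
\end{remark}

\section{Proof of the main result}

Let
$$
L=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad
R=\begin{pmatrix}1&1\\0&1\end{pmatrix},
\qquad\text{so that}\qquad
(x,y)L=(x+y,y),\quad (x,y)R=(x,x+y).
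$$
We regard a word $W$ in the letters $L,R$, possibly empty, also as a product of matrices. If $(1,1)W=(x,y)$, we call $x+y$ the \emph{weight} of $W$. For example, $L^{m-2}$ has weight $m$. A \emph{run} is a maximal block of equal consecutive letters. Let
$$
E=\{1,2,3,4,6\},
$$
which is the set of all $n$ for which Euler's function satisfies $\varphi(n)\leq2$.

The first lemma is a restatement of Euclid's algorithm.

\begin{lemma}\label{euclid}
\leavevmode
\begin{enumerate}
\item Every positive integer $n\notin E$ is the weight of a word that contains both letters and has length at most $n-2$.
\item If a word of weight $n$ has $k\geq2$ runs, of lengths $c_1,\ldots,c_k$ from right to left, then the fraction $[c_1+1,c_2,\ldots,c_{k-1},c_k+1]$ has denominator $n$ in lowest terms.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs $(x,y)=(1,1)W$ are exactly the pairs of coprime positive integers. Indeed, both letters preserve the greatest common divisor, and every coprime pair is brought to $(1,1)$ by repeatedly subtracting the smaller entry from the larger. Each subtraction erases the last letter of $W$.

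(1) Choose $x$ coprime to $n$ with $1<x<n-1$, and take the word giving $(x,n-x)$. It contains both letters, as neither entry is $1$. Its length is at most $n-2$, as the empty word has weight $2$ and each further letter increases the weight.

(2) Let $a=\min(x,y)$, which is coprime to $n=x+y$. Perform Euclid's algorithm on $n$ and $a$ one subtraction at a time. It subtracts $a$ once to reach the numbers $x,y$, then erases the runs from right to left to reach $1,1$, and then subtracts $1$ once more. Its quotients are therefore $c_1+1,c_2,\ldots,c_{k-1},c_k+1$.
\end{proof}

Since $L^T=R$, the transpose $W^T$ is the word obtained by reversing $W$ and exchanging the two letters. For an integer $b\geq1$ put
$$
F_b(W)=W\,LR^{b-1}L\,W^T .
$$

\begin{lemma}[Folding]\label{fold}
If $W$ has weight $m$, then $F_b(W)$ has weight $bm^2$.
\end{lemma}

\begin{proof}
With $(x,y)=(1,1)W$, the weight of $F_b(W)$ is
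\[
(x,y)\,LR^{b-1}L\begin{pmatrix}x\\y\end{pmatrix}
=(x,y)\begin{pmatrix}b&b-1\\b+1&b\end{pmatrix}\begin{pmatrix}x\\y\end{pmatrix}
=b(x+y)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $d=\rad(q)$, so $d\geq5$. Since $5/6=[1,5]$, we may assume $q\neq6$, and then $q\notin E$. Call a word \emph{good} if it contains both letters, all its runs have length at most $d-1$, and its first and last runs have length at most $d-3$. By Lemma \ref{euclid}(2), it suffices to prove that
\begin{center}
\emph{every divisor $n\notin E$ of $q$ is the weight of a good word.}
\end{center}
We use induction on $n$. Write $n=bm^2$ with $b$ square-free, so that $b\mid d$.

\smallskip
\textbf{Case 1.} $m=1$. Then $n\leq d$. The word from Lemma \ref{euclid}(1) contains both letters and has length at most $d-2$. Hence all its runs have length at most $d-3$, and it is good.

\smallskip
\textbf{Case 2.} $m\notin E$. By induction there is a good word $W$ of weight $m$, and $W^T$ is good as well. Of the last letter of $W$ and the first letter of $W^T$, exactly one is $L$. So the block $LR^{b-1}L$ placed between these words lengthens just one of their runs, and this run grows from at most $d-3$ to at most $d-1$. Any new run has length $b-1$ or $1$. Since $W$ has at least two runs, the first run of $W$ and the last run of $W^T$ are unchanged. Thus $F_b(W)$ is good, and it has weight $n$ by Lemma \ref{fold}.

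\smallskip
\textbf{Case 3.} $m\in\{2,3,4,6\}$. The word
$$
F_b(L^{m-2})=L^{m-1}R^{b-1}LR^{m-2}
$$
has weight $n$, and it contains both letters because $n\neq4$. It is good if $m\leq d-3$, and also if $m=d-2$ and $b\geq2$. The square-free number $d\geq5$ is divisible by $2$ or $3$, so $d=6$ or $d\geq10$. This leaves only $d=6$ with $n=16$ or $m=6$, that is, $n\in\{16,36,72,108,216\}$. For $16=4\cdot2^2$ and $36=4\cdot3^2$, use the displayed word with $b=4$ and $m=2,3$. For $72$, $108$ and $216$, good words are given by
\[
(1,1)L^3R^4L^3=(55,17),\qquad
(1,1)LR^3L^2RL^3=(85,23),\qquad
(1,1)LR^4L^2R^2L^3=(167,49).\qedhere
\]
\end{proof}

\begin{remark}\label{three}
The last three words encode the fractions $17/72$, $23/108$ and $49/216$, which are taken from the table in \cite{Shu}. Folding cannot replace them. For $d=6$, a good word $F_b(W)$ has $b\leq6$, so if its weight is $72$, $108$ or $216$, then $W$ has weight $6$. But then $W$ is $L^4$ or $R^4$, and the first run of $F_b(W)$ is too long.
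\end{remark}

We end with a variant that needs no exceptional words. A bound of this kind is implicit in the iterative procedure of \cite{Shu}.

\begin{remark}
Every positive integer has a unique factorization $n=b_0b_1^2b_2^4b_3^8\cdots$ with all $b_i$ square-free. Put $\beta(n)=\max_i b_i$, so that $\beta(n)\leq\rad(n)$. Then for every $q\geq2$ there is a reduced fraction $a/q\in(0,1)$ with
$$
K(a/q)\leq\max(\beta(q)-1,\,8).
$$
For $q\in E$ take $a=1$. Otherwise set $d=\max(\beta(q),9)$ and run the same induction over all $n\notin E$ with $\beta(n)\leq d$. Since $\beta(bm^2)=\max(b,\beta(m))$ for square-free $b$, Cases 1 and 2 are unchanged. In Case 3 we always have $m\leq d-3$.
\end{remark}

\end{document}
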